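\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hmarginratio=1:1]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The Lieb-Thirring conjecture near the bottom of the spectrum]{On the Lieb-Thirring conjecture near the bottom of the spectrum in dimensions two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $d\in\{2,3\}$ and $0<\gamma\le 2-d/2$, we prove the Lieb-Thirring inequality with the conjectured one-particle constant for the sum over all eigenvalues in $[\lambda_1,(1-\eps)\lambda_1]$. The number $\eps>0$ depends neither on the potential nor on the number of eigenvalues. The range of $\gamma$ is optimal and includes $\gamma=1$, $d=2$. The proof finds a potential well for each of these eigenvalues and shows that the repulsion between the wells, which comes from orthogonality, outweighs all attractive effects.
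\end{abstract}

\maketitle

\section{Introduction and main result}

Let $\gamma>0$, $d\ge2$, $p=\gamma+d/2$ and $0\le V\in L^p(\R^d)$. We write $\lambda_1<\lambda_2\le\dots<0$ for the negative eigenvalues of $H=-\Delta-V$, repeated according to multiplicity. The Lieb-Thirring constant $L_{\gamma,d}$ \cite{LT} and Keller's one-particle constant $L^{(1)}_{\gamma,d}$ \cite{Keller} are the smallest numbers such that, for all $V$,
\begin{equation}\label{eq:LT}
\sum_j|\lambda_j|^\gamma\le L_{\gamma,d}\int_{\R^d}V^p\,dx,\qquad |\lambda_1|^\gamma\le L^{(1)}_{\gamma,d}\int_{\R^d}V^p\,dx .
\end{equation}
Lieb and Thirring conjectured that $L_{\gamma,d}$ is the larger of $L^{(1)}_{\gamma,d}$ and the semiclassical constant. This is known for $\gamma\ge3/2$ \cite{LW}, and the one-dimensional problem has been settled in \cite{HLT,RS,OpenAI}. On the other hand, Frank, Gontier and Lewin \cite{FGL1} showed that $L_{\gamma,d}>L^{(1)}_{\gamma,d}$ whenever $\gamma>\max\{0,2-d/2\}$. For $\gamma>0$ and $d\ge2$, the identity $L_{\gamma,d}=L^{(1)}_{\gamma,d}$ can therefore hold only if
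\begin{equation}\label{eq:range}
d=2,\quad 0<\gamma\le1,\qquad\text{or}\qquad d=3,\quad 0<\gamma\le\tfrac12 .
\end{equation}
The conjecture predicts that it does hold there. Baur \cite{Baur} recently determined the blow-up of $L^{(1)}_{\gamma,2}$ as $\gamma\to0$ and showed that the two constants differ by at most a factor $e+o(1)$ in that limit. In \cite{FGL2} it is asked whether the condition $\gamma>2-d/2$ is optimal in dimensions two and three.

Our main result proves the conjectured inequality in the whole range \eqref{eq:range} for the eigenvalues close to $\lambda_1$, however many there are.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:range}. There is $\eps=\eps(\gamma,d)\in(0,1)$ such that for every $0\le V\in L^p(\R^d)$ for which $H$ has a negative eigenvalue,
\begin{equation}\label{eq:main}
\sum_{j:\ \lambda_j\le(1-\eps)\lambda_1}|\lambda_j|^\gamma\le L^{(1)}_{\gamma,d}\int_{\R^d}V^p\,dx .
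\end{equation}
The inequality is strict if the sum has more than one term.
\end{theorem}

In particular, the conjecture holds for every potential whose negative eigenvalues agree up to a factor $1-\eps$. No assumption is made on the shape of $V$. For each $N$, the constant is approached by $N$ distant copies of Keller's optimizer.

The range of $\gamma$ cannot be enlarged. For $\gamma>\max\{0,2-d/2\}$, the counterexamples in \cite{FGL1} are built from two optimizers whose distance tends to infinity. Their two lowest eigenvalues have the same limit, so they violate \eqref{eq:main} for every $\eps>0$. Thus $2-d/2$ is the exact threshold in the tunnelling regime, which answers the question of \cite{FGL2} in that regime.

Periodic potentials were proposed as optimizers in \cite{FGL3}. Since $\eps$ does not depend on the number of eigenvalues, the theorem applies to them as well: in the range \eqref{eq:range}, a narrow lowest band cannot beat the one-particle constant.

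\begin{corollary}\label{cor:per}
Assume \eqref{eq:range}. Let $0\le V\in L^p_{\rm loc}(\R^d)$ be periodic with cell $\Lambda_0$, let $E_0<0$ be the bottom of the spectrum of $H$, and let $\nu$ be its density of states measure. Then
\[
\int_{[E_0,(1-\eps)E_0)}|E|^\gamma\,d\nu(E)\le \frac{L^{(1)}_{\gamma,d}}{|\Lambda_0|}\int_{\Lambda_0}V^p\,dx .
\]
\end{corollary}

The proof of Theorem \ref{thm:main} has two parts. In Section 2, a Poincar\'e inequality that is uniform in $V$ produces at least as many distant wells as there are terms in \eqref{eq:main}. In Section 3 we estimate the interaction of these wells. Those far from Keller's optimizer can be treated crudely. For the others we use an interaction matrix in the spirit of Helffer and Sj\"ostrand \cite{HS}, L\"owdin's orthonormalization \cite{Lowdin}, and the stability theorem of Carlen, Frank and Lieb \cite{CFL}. The closest earlier argument is the two-well expansion in \cite{FGL1}. There the attraction between the wells dominates. Here the repulsion dominates, and this has to be shown for all potentials, not only for a trial family.

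Theorem \ref{thm:main} falls short of the full conjecture. It says nothing about the eigenvalues above $(1-\eps)\lambda_1$, and we do not compute $\eps$.

\section{A priori bound on the number of eigenvalues}

From now on we assume \eqref{eq:range}. Then $\gamma\le1$ and $p\le 2$. The exponent $q=p/(p-1)$ satisfies $q\ge2$, and $q<3$ if $d=3$. All functions are real, and positive constants $c,C$ depend only on $\gamma$ and $d$. For $W\ge0$ we put
\[
\cC(W)=L^{(1)}_{\gamma,d}\int_{\R^d}W^p\,dx,\qquad [W]=\sup_x\|W\|_{L^p(B(x,1))},
\]
and we write $\lambda_j(W)$ for the min-max levels of $-\Delta-W$. By scaling we may assume $\lambda_1=-1$. We set
\[
A=H+1\ge0
\]
and let $N$ be the number of eigenvalues of $A$ in $[0,\eps]$. Two elementary bounds will be used repeatedly:
\begin{align}
\int Wu^2\,dx&\le[W]\big(t\|\nabla u\|^2+C_t\|u\|^2\big)\qquad\text{for all } t>0,\label{eq:form}\\
\int_{B(x,1)}V\,dy&\le C\qquad\text{for all }x\in\R^d.\label{eq:L1}
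\end{align}
The first follows from the Sobolev embedding on unit balls. The second follows by testing $A\ge0$ with a bump function.

\begin{proposition}\label{prop:wells}
There are $c_0,C>0$ such that for every large $R$ there is $\eps>0$, independent of $V$, with the following property. There exist $k\ge N$ points $x_1,\dots,x_k$ with mutual distances at least $R$ such that
\[
\lambda_1\big(V\one_{B(x_i,R/2)}\big)\le-1+CR^{-2},\qquad \|V\|_{L^p(B(x_i,1))}\ge c_0 .
\]
\end{proposition}

Keller's inequality on each ball already gives \eqref{eq:main} up to a factor that tends to one.

\begin{corollary}
Uniformly in $V$, one has $N\le(1+o(1))\,\cC(V)$ as $\eps\to0$.
\end{corollary}

The proposition rests on the next lemma. Let $u_1>0$ be the ground state of $H$. We recall the ground state representation
\begin{equation}\label{eq:gsr}
\langle u,Au\rangle=\int u_1^2\,|\nabla(u/u_1)|^2\,dx,\qquad u\in H^1(\R^d).
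\end{equation}

\begin{lemma}\label{lem:poincare}
For $D\ge1$ there is $C_D$, independent of $V$, such that for every ball $B$ of radius $D$ and every $u\in H^1(\R^d)$ with $\int_Buu_1\,dx=0$,
\[
\int_Bu^2\,dx\le C_D\int_Bu_1^2\,|\nabla(u/u_1)|^2\,dx .
\]
\end{lemma}

\begin{proof}
Let $z$ be the center of $B$ and let $G(|x-y|)$ be the kernel of $(-\Delta+1)^{-1}$. Since $u_1=G*(Vu_1)$ and $G$ is decreasing,
\[
m:=\int G(|z-y|+D)\,V(y)u_1(y)\,dy\le\inf_Bu_1 .
\]
For all $y\in\R^d$ and $\phi\in H^1(B)$ we have
\[
\|G(|\cdot-y|)\phi\|_{L^2(B)}\le C_D\,G(|z-y|+D)\,\|\phi\|_{H^1(B)} .
\]
For $|z-y|\le2D$ this is Hardy's inequality ($d=3$) or Sobolev's inequality ($d=2$). For $|z-y|>2D$ it holds because $G(r-D)\le C_DG(r+D)$ when $r>2D$. Minkowski's inequality now gives $\|u_1\phi\|_{L^2(B)}\le C_Dm\|\phi\|_{H^1(B)}$.

Let $h=u/u_1$ and let $\bar h$ be its mean over $B$. By orthogonality and the usual Poincar\'e inequality,
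\[
\|u\|_{L^2(B)}\le\|u_1(h-\bar h)\|_{L^2(B)}\le C_Dm\|\nabla h\|_{L^2(B)}\le C_D\|u_1\nabla h\|_{L^2(B)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:wells}]
Let $D=R/16$. Choose a partition of unity $\sum_\alpha\chi_\alpha^2=1$ such that each $\chi_\alpha$ is supported in a ball $B(w_\alpha,D)$ and $\sum_\alpha|\nabla\chi_\alpha|^2\le C_0D^{-2}$. Put $\theta=4C_0D^{-2}$, and take $R$ so large that $\theta\le\frac12$.

Call $z$ \emph{binding} if $\langle f,Af\rangle\le\theta\|f\|^2$ for some $0\neq f\in H^1_0(B(z,D))$. In that case $\lambda_1(V\one_{B(z,D)})\le-1+\theta$, and so $\cC(V\one_{B(z,D)})\ge\frac12$. Hence there is a finite maximal set $z_1,\dots,z_k$ of binding points with mutual distances at least $20D$. The balls $B_i=B(z_i,21D)$ have bounded overlap. By maximality, their union contains $B(z,D)$ for every binding $z$.

Suppose that $N>k$. Then the span of the first $N$ eigenfunctions contains a normalized $u$ with $\int_{B_i}uu_1\,dx=0$ for all $i$. Lemma \ref{lem:poincare} and \eqref{eq:gsr} give $\int_{\cup B_i}u^2\,dx\le C_D'\eps$. By the IMS localization formula and $A\ge0$,
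\[
\eps+\frac\theta4\ge\sum_\alpha\langle\chi_\alpha u,A\chi_\alpha u\rangle\ge\theta\sum_{w_\alpha\text{ not binding}}\|\chi_\alpha u\|^2\ge\theta(1-C_D'\eps).
\]
This is impossible if $\eps$ is small in terms of $R$. Thus $k\ge N$.

Since $\lambda_1(V\one_{B(z_i,D)})\le-\frac12$, the bound \eqref{eq:form} yields a point $x_i\in B(z_i,D+1)$ with $\|V\|_{L^p(B(x_i,1))}\ge c_0$. These points have mutual distances at least $16D=R$, and $B(z_i,D)\subset B(x_i,R/2)$.
\end{proof}

\section{The sharp bound}

In this section $R$ is large. The symbol $o(1)$ denotes a quantity that tends to zero as $R\to\infty$, uniformly in $V$ and in all indices. For $N=1$ the theorem is Keller's inequality, so we assume $N\ge2$.

\subsection{The Keller optimizer}

Let $G_\kappa$ be the convolution kernel of $(-\Delta+\kappa^2)^{-1}$, and set
\[
\omega^{(\kappa)}(x)=(1+|x|)^{-(d-1)/2}e^{-\kappa|x|}.
\]
Uniformly for $\kappa\in[0.95,1]$, we have $G_\kappa\ge c\,\omega^{(\kappa)}$ everywhere and $G_\kappa\le C\omega^{(\kappa)}$ on $\{|x|\ge1\}$. Moreover, $e^{0.9|x|}G_\kappa$ is bounded in $L^1\cap L^q$.

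\begin{proposition}\label{prop:keller}
Let $Q$ be the positive radial decaying solution of $-\Delta Q+Q=Q^{2q-1}$, and let $U_{\kappa,y}(x)=\kappa^2Q(\kappa(x-y))^{2q-2}$.
\begin{enumerate}
\item We have $\lambda_1(U_{\kappa,y})=-\kappa^2$, $\cC(U_{\kappa,y})=\kappa^{2\gamma}$ and $Q\le C\omega^{(1)}$.
\item Let $W\ge0$ and $\lambda_1(W)=-\kappa^2$ with $\kappa\in[0.95,1]$. If $\sigma=\cC(W)-\kappa^{2\gamma}$ is sufficiently small, then $\|W-U_{\kappa,y}\|_p^2\le C\sigma$ for some $y\in\R^d$.
\end{enumerate}
\end{proposition}

\begin{proof}[References and proof]
For (1) see \cite{CFL,FGL1}. For $p\le2$, the stability theorem of \cite{CFL} states that
\[
|\lambda_1(W)|\le\cC(W)^{1/\gamma}\Big(1-c\inf_{\kappa',y}\frac{\|W-U_{\kappa',y}\|_p^2}{\|W\|_p^2}\Big).
\]
Hence $\|W-U_{\kappa',y}\|_p^2\le C\sigma$ for some $\kappa'$ and $y$. Comparing the values of $\cC$ gives $|\kappa'-\kappa|\le C\sqrt\sigma$. Since $\kappa\mapsto U_{\kappa,y}\in L^p$ is locally Lipschitz, (2) follows.
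\end{proof}

\subsection{Good and bad cells}

Let $\eta>0$ be small; it is fixed in Lemma \ref{lem:good}. Take $x_1,\dots,x_k$ from Proposition \ref{prop:wells}. Add a maximal family of further points $x_{k+1},\dots,x_n$ satisfying $\|V\|_{L^p(B(x_i,1))}\ge\sqrt\eta$, such that all mutual distances remain at least $R$. We write
\[
R_{il}=|x_i-x_l|,\qquad R_i=\min_{l\ne i}R_{il}.
\]
Let $\Omega_i\supset B(x_i,R_i/2)$ be the Voronoi cell of $x_i$, and let $V_i=V\one_{\Omega_i}$. For $i\le k$ we have $\lambda_1(V_i)=-\kappa_i^2$ with $1-CR^{-2}\le\kappa_i^2\le1$. Define
\[
\sigma_i=\cC(V_i)-\kappa_i^{2\gamma}\quad(i\le k),\qquad \sigma_i=\cC(V_i)\quad(i>k),\qquad\Sigma=\sum_{i=1}^n\sigma_i .
\]
Every $\sigma_i$ is nonnegative, and
\begin{equation}\label{eq:cost}
\cC(V)=\sum_{i=1}^k\kappa_i^{2\gamma}+\Sigma .
\end{equation}

The set of \emph{good} indices is $\cG=\{i\le k:\sigma_i\le\eta\}$. Its complement $\cB$ consists of the \emph{bad} indices. We write $V=V_\cG+V_\cB$ accordingly. For $i\in\cG$, let $\psi_i>0$ be the normalized ground state of $-\Delta-V_i$ on $\R^d$, and let $\omega_i=\omega^{(\kappa_i)}(\cdot-x_i)$.

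\begin{lemma}\label{lem:good}
If $\eta$ is small and $R$ is large, then the following hold for all $i\in\cG$.
\begin{enumerate}
\item $V_i=U_i+J_i$ with $0\le U_i\le C\omega_i^2$ and $\|J_i\|_p^2\le C\sigma_i$.
\item $c\,\omega_i\le\psi_i\le C\omega_i+C\sqrt{\sigma_i}\,e^{-0.9|x-x_i|}$ and $\int_{B(x_i,C)}V_i\psi_i\,dx\ge c$.
\item $-\Delta+1-V_i\ge c$ on the orthogonal complement of $\psi_i$.
\item $[V_\cG]\le C$, and $W:=\sum_{l\in\cG}V_l\one_{\{|x-x_l|\ge R/4\}}$ satisfies $W\le\frac12(-\Delta+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $\eta$.

(1) Proposition \ref{prop:keller} gives $U_i=U_{\kappa_i,y_i}$ and the bound on $J_i$. Since $\|V_i\|_{L^p(B(x_i,1))}\ge c_0$ and $\|J_i\|_p\le C\sqrt\eta$, we have $|y_i-x_i|\le C$. As $2q-2\ge2$, it follows that $U_i\le C\omega_i^2$.

(2) We have $\|\psi_i\|_\infty\le C$, because $\|V_i\|_p\le C$ and $p>d/2$. Moreover,
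\[
\psi_i=G_{\kappa_i}*(U_i\psi_i)+G_{\kappa_i}*(J_i\psi_i).
\]
The first term is at most $CG_{\kappa_i}*\omega_i^2\le C\omega_i$. By H\"older's inequality, the map $f\mapsto G_{\kappa_i}*(J_if)$ has norm at most $C\sqrt{\sigma_i}\le\frac12$, both on $L^\infty$ and on $e^{-0.9|x-x_i|}L^\infty$. The Neumann series gives the upper bound.

Next, $1=\|\psi_i\|_2\le\|G_{\kappa_i}\|_2\int V_i\psi_i\,dx$. By the upper bound, a fixed fraction of this integral comes from a ball $B(x_i,C)$. Restricting the convolution in $\psi_i=G_{\kappa_i}*(V_i\psi_i)$ to that ball gives $\psi_i\ge c\,\omega_i$.

(3) The ground state of $-\Delta-U_{1,0}$ is simple and isolated. The second min-max level is continuous with respect to the potential in $L^p$, so the claim follows from (1).

(4) If $x$ is at distance at least $R$ from all centers, then $\|V\|_{L^p(B(x,1))}<\sqrt\eta$ by maximality. Otherwise, every cell that meets $B(x,1)$ has its center in $B(x,R+2)$, so there are at most $C$ such cells. With (1) we obtain $[V_\cG]\le C$ and $[W]\le C\sqrt\eta+o(1)$. Now apply \eqref{eq:form}.
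\end{proof}

From here on $\eta$ is fixed, and constants may depend on it. For $i\in\cB$ we have $\sigma_i\ge c$ and $\cC(V_i)\le1+\sigma_i$, so
\begin{equation}\label{eq:bad}
|\cB|+\cC(V_\cB)\le C\Sigma .
\end{equation}
Since the centers are $R$-separated, we also have, for each fixed $b>0$,
\begin{equation}\label{eq:sum}
\sum_{l\ne i}e^{-bR_{il}}=o(1),\qquad \sum_{i\in\cB}\sum_{l\in\cG}e^{-bR_{il}}\le o(1)\,\Sigma .
\end{equation}

The operator $A$ need not have a spectral gap above $\eps$. The following count replaces it. Let $N_g$ be the number of eigenvalues of $A$ in $[0,g]$.

\begin{lemma}\label{lem:count}
There are $g_0\in(0,\frac12)$ and $C_1$ such that $N_g\le|\cG|+C_1\Sigma$ for all $g\le g_0$ and all large $R$.
\end{lemma}

\begin{proof}
Choose $\chi_0^2+\sum_{i\in\cG}\chi_i^2=1$, where $\chi_i$ is supported in $B(x_i,R/2)$ and equals one on $B(x_i,R/4)$, with localization error at most $CR^{-2}$.

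If $\chi_iu\perp\psi_i$, then $\langle\chi_iu,A\chi_iu\rangle\ge c\|\chi_iu\|^2$ by Lemma \ref{lem:good} (3). By Lemma \ref{lem:good} (4),
\[
\langle\chi_0u,A\chi_0u\rangle\ge\tfrac12\langle\chi_0u,(-\Delta+1-2V_\cB)\chi_0u\rangle .
\]
The right side is at least $\frac14\|\chi_0u\|^2$ if $\chi_0u$ is orthogonal to the eigenfunctions of $-\Delta-2V_\cB$ with eigenvalue below $-\frac12$. By \eqref{eq:LT} and \eqref{eq:bad}, there are at most $C_1\Sigma$ of these. The IMS formula shows that $A\ge\min\{c,\frac14\}-CR^{-2}$ on a subspace of codimension at most $|\cG|+C_1\Sigma$.
\end{proof}

\subsection{The interaction matrix}

Fix $g\in(0,g_0]$, and let $\Gamma$ be the spectral projection of $A$ for $[0,g]$. For $i,l\in\cG$ put
\[
d_l=1-\kappa_l^2,\qquad r_l=(V-V_l)\psi_l,\qquad \tau_{il}=\langle\psi_i,r_l\rangle,\qquad s_{il}=\langle\psi_i,\psi_l\rangle-\delta_{il}.
\]
The entries of $s$ and $\tau$ are nonnegative, and
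\begin{equation}\label{eq:res}
A\psi_l=d_l\psi_l-r_l .
\end{equation}
We introduce three remainders,
\[
E_1=\sum_{l\in\cG}\tau_{ll},\qquad E_2=\sum_{l\in\cG}e^{-2.4R_l},\qquad E_3=\sum_{l\in\cG}\langle r_l,(A+1)^{-1}r_l\rangle .
\]

\begin{lemma}\label{lem:matrix}
For $R$ large in terms of $g$, there is an orthonormal family $(e_i)_{i\in\cG}$ in the range of $\Gamma$ such that
\[
\langle e_i,Ae_i\rangle=d_i+\frac14\sum_{l\ne i}s_{il}(\tau_{il}+3\tau_{li})+\rho_i,\qquad\sum_{i\in\cG}|\rho_i|\le C_g(E_1+E_2+E_3).
\]
\end{lemma}

\begin{proof}
In this proof $\|\cdot\|_t$ denotes the Schatten norm of a matrix. Lemma \ref{lem:good} (2) and \eqref{eq:L1} give
\[
s_{il}+\tau_{il}\le Ce^{-0.85R_{il}}\quad(i\ne l),\qquad \tau_{ll}\le Ce^{-0.85R_l}.
\]
Hence $s$ and $\tau$ both have the form $\Theta K\Theta$, where $\Theta=\diag(e^{-0.4R_i})$ and $|K_{il}|\le Ce^{-0.05R_{il}}$. The Schur test gives $\|K\|\le C$. By H\"older's inequality for Schatten norms,
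\begin{equation}\label{eq:schatten}
\|s\|+\|\tau\|=o(1),\qquad\|s\|_3^3+\|\tau\|_3^3\le C\|\Theta\|_6^6=CE_2 .
\end{equation}

Let $\Psi:\R^\cG\to L^2(\R^d)$ be the operator with columns $\psi_l$, and let $\mathsf D=\diag(d_l)$. We have
\[
S:=\Psi^*\Psi=1+s,\qquad M:=\Psi^*A\Psi=S\mathsf D-\tau .
\]
In particular $\|M\|=o(1)$. Since $M$ is symmetric, $s_{il}(d_i-d_l)=\tau_{li}-\tau_{il}$. Now expand
\[
S^{-1/2}MS^{-1/2}=S^{1/2}\mathsf DS^{-1/2}-S^{-1/2}\tau S^{-1/2}
\]
in powers of $s$. By \eqref{eq:schatten}, the terms of total degree at least three in $(s,\tau)$ have trace norm at most $CE_2$. The remaining terms have the diagonal entries
\begin{align*}
&d_i+\frac14\sum_{l\ne i}s_{il}^2(d_i-d_l)-\tau_{ii}+\frac12\sum_{l\ne i}s_{il}(\tau_{il}+\tau_{li})\\
&\qquad=d_i-\tau_{ii}+\frac14\sum_{l\ne i}s_{il}(\tau_{il}+3\tau_{li}).
\end{align*}

It remains to project onto the range of $\Gamma$. Let $Y=(1-\Gamma)\Psi$, with columns $y_l$. Then $Y^*Y\le g^{-1}Y^*AY\le g^{-1}M$, and so $\widetilde S=S-Y^*Y$ satisfies $\|\widetilde S-1\|=o(1)$. We let $e_i$ be the columns of $\Gamma\Psi\widetilde S^{-1/2}$. They are orthonormal, and the matrix of $A$ in this family is
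\[
\widetilde S^{-1/2}(M-Y^*AY)\widetilde S^{-1/2}.
\]
The power series of the inverse square root gives $\|\widetilde S^{-1/2}-S^{-1/2}\|_1\le C\Tr Y^*Y$. The matrix above therefore differs from $S^{-1/2}MS^{-1/2}$ by at most $C_g\Tr Y^*AY$ in trace norm.

Finally, $d_l\le g/2$ for large $R$, and $A\ge g$ on the range of $1-\Gamma$. By \eqref{eq:res},
\begin{align*}
\langle y_l,Ay_l\rangle&\le2\langle y_l,(A-d_l)y_l\rangle=-2\langle y_l,r_l\rangle\\
&\le C_g\langle y_l,Ay_l\rangle^{1/2}\langle r_l,(A+1)^{-1}r_l\rangle^{1/2}.
\end{align*}
Thus $\Tr Y^*AY\le C_gE_3$.
\end{proof}

The sum over $l$ in Lemma \ref{lem:matrix} is the repulsion between the wells. To measure it, define for distinct $i,l\in\cG$
\[
\mu_{il}=\max\{\omega_i(x_l),\omega_l(x_i)\},\qquad I_{il}=\int\omega_i\omega_l\,dx,\qquad P=\sum_{i\ne l}\mu_{il}I_{il}.
\]
Lemma \ref{lem:good} (2) gives $s_{il}\ge cI_{il}$ and $\tau_{il}\ge\int V_i\psi_i\psi_l\,dx\ge c\,\omega_l(x_i)$. Consequently,
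\begin{equation}\label{eq:gain}
\sum_{i\ne l}s_{il}(\tau_{il}+3\tau_{li})\ge cP .
\end{equation}
The remainders are negligible in comparison with $P$ and $\Sigma$.

\begin{lemma}\label{lem:rem}
As $R\to\infty$, we have $E_1+E_2+E_3\le o(1)\,(P+\Sigma)$.
\end{lemma}

\subsection{Proof of Lemma \ref{lem:rem}}

\emph{Step 1. Estimates on the profiles.} Let $i,l\in\cG$ be distinct, and put $a_{il}=\|\omega_l^2\|_{L^q(\Omega_i)}$. We claim that
\begin{equation}\label{eq:prof}
\mu_{il}=o(1)\,I_{il},\qquad\int\omega_i^2\omega_l^2\,dx=o(1)\,\mu_{il}I_{il},\qquad a_{il}^2\le CR_{il}^{-1/2}\mu_{il}^2 .
\end{equation}

For the first claim we may assume $\mu_{il}=\omega_l(x_i)$. Consider any sequence of configurations with $R\to\infty$ along which $(x_l-x_i)/R_{il}$ converges to a unit vector $v$. Since $\kappa_i,\kappa_l\to1$,
\[
\frac{(\omega_i\omega_l)(x_i+y)}{\mu_{il}}\longrightarrow(1+|y|)^{-(d-1)/2}e^{-|y|+v\cdot y}.
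\]
The limit is not integrable. Indeed, for $t\ge1$ it is at least $ct^{-(d-1)/2}$ on the set $\{tv+y':y'\perp v,\ |y'|^2\le t\}$, whose $(d-1)$-dimensional measure is $ct^{(d-1)/2}$. Fatou's lemma gives $I_{il}/\mu_{il}\to\infty$.

For the second claim, let $\delta(x)=\min\{|x-x_i|,|x-x_l|\}$. The larger of these two distances is at least $R_{il}/2$, and their sum is at least $R_{il}$. Hence $\omega_i\omega_l\le C\mu_{il}(1+\delta)^{-(d-1)/2}$. Splitting the integral at $\delta=t\ge1$ gives
\[
\int\omega_i^2\omega_l^2\,dx\le C\mu_{il}\big(t^d\mu_{il}+t^{-(d-1)/2}I_{il}\big).
\]
Use the first claim and then let $t\to\infty$.

For the third claim, note that $\Omega_i$ lies in a half-space at distance $L=R_{il}/2$ from $x_l$. Therefore
\[
\int_{\Omega_i}\omega_l^{2q}\,dx\le CL^{-q(d-1)}L^{(d-1)/2}e^{-2q\kappa_lL}.
\]
Raising this to the power $2/q$ and using $q\ge2$, we obtain $a_{il}^2\le CR_{il}^{-(d-1)/2}\omega_l(x_i)^2$.

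\medskip
\emph{Step 2. The remainder $E_2$.} For $l\in\cG$, let $x_i$ be a center nearest to $x_l$. If $i\in\cG$, then $e^{-2.4R_l}\le o(1)\mu_{il}^2\le o(1)\mu_{il}I_{il}$. The terms with $i\in\cB$ add up to at most $o(1)\Sigma$ by \eqref{eq:sum}. Thus $E_2\le o(1)(P+\Sigma)$.

\medskip
\emph{Step 3. The remainder $E_1$.} By Lemma \ref{lem:good} (2) and \eqref{eq:L1},
\[
\tau_{ll}=\int_{\R^d\setminus\Omega_l}V\psi_l^2\,dx\le o(1)\,\sigma_l+C\sum_{i\ne l}\int_{\Omega_i}V\omega_l^2\,dx .
\]
For $i\in\cB$ the last integral is at most $Ce^{-0.8R_{il}}$, again by \eqref{eq:L1}. These terms contribute $o(1)\Sigma$ to $E_1$. For $i\in\cG$, Lemma \ref{lem:good} (1) gives
\[
\int_{\Omega_i}V\omega_l^2\,dx\le C\int\omega_i^2\omega_l^2\,dx+C\sqrt{\sigma_i}\,a_{il}.
\]
By \eqref{eq:prof}, the first terms add up to $o(1)P$. For the second terms we distinguish two cases.

If $R_{il}\le2R_l$, we use
\[
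\sqrt{\sigma_i}\,a_{il}\le R_{il}^{-1/4}\sigma_i+CR_{il}^{-1/4}\mu_{il}^2 .
\]
For fixed $i$ and $T$, the points $x_l$ of this kind with $T\le R_{il}<2T$ are $T/2$-separated. There are therefore at most $C$ of them. Summing over dyadic $T\ge R$, we see that these pairs contribute $o(1)(\Sigma+P)$.

If $R_{il}>2R_l$, we use $a_{il}^2\le Ce^{-1.9R_{il}}$, which gives
\[
\sqrt{\sigma_i}\,a_{il}\le e^{-0.1R_{il}}\sigma_i+Ce^{-1.8R_{il}} .
\]
The first terms add up to $o(1)\Sigma$ by \eqref{eq:sum}. For fixed $l$, the second terms add up to at most $Ce^{-3R_l}$, so their total is at most $CE_2$.

Altogether, $E_1\le o(1)(P+\Sigma)$.

\medskip
\emph{Step 4. The remainder $E_3$.} On the bad cells we have no control of $V$ beyond $A\ge0$, so we treat them separately. Let $Z$ be the set of points at distance less than one from $\bigcup_{i\in\cB}\Omega_i$. Write $r_l=r_l'+r_l''$ with $r_l''=r_l\one_Z$.

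Choose $\chi_1^2+\chi_2^2=1$ with bounded gradients, such that $\chi_1=1$ outside $Z$ and $\chi_1=0$ on the bad cells. We use the IMS formula together with $A\ge0$, and then \eqref{eq:form} together with $[V_\cG]\le C$. This gives
\[
\langle u,Au\rangle+C\|u\|^2\ge\langle\chi_1u,A\chi_1u\rangle\ge\tfrac12\|\nabla(\chi_1u)\|^2-C\|u\|^2 .
\]
Another application of \eqref{eq:form} shows that $\int_{\R^d\setminus Z}Vu^2\,dx\le C\langle u,(A+1)u\rangle$. By the Cauchy-Schwarz inequality, $|\langle r_l',u\rangle|^2\le C\tau_{ll}\langle u,(A+1)u\rangle$ for all $u\in H^1$. In other words,
\[
\langle r_l',(A+1)^{-1}r_l'\rangle\le C\tau_{ll}.
\]

If $\cB$ is empty, we are done. Otherwise put $t_l=\min_{i\in\cB}R_{il}$, so that $\dist(x_l,Z)\ge t_l/2-1$. Cutting off $Ce^{-0.9|x-x_l|}$ smoothly near $x_l$ yields a function $\phi$ with
\[
\phi\ge\psi_l\one_Z,\qquad \|\phi\|_{H^2}^2\le Ce^{-0.8t_l}.
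\]
The resolvent $(A+1)^{-1}$ preserves positivity, and $0\le r_l''\le V\phi$. Moreover $V\phi=(-\Delta+2)\phi-(A+1)\phi$ and $1\le A+1\le-\Delta+2$. Hence
\begin{align*}
\langle r_l'',(A+1)^{-1}r_l''\rangle&\le\langle V\phi,(A+1)^{-1}V\phi\rangle\\
&\le2\|(-\Delta+2)\phi\|^2+2\langle\phi,(A+1)\phi\rangle\le Ce^{-0.8t_l}.
\end{align*}
Summing over $l$ and using \eqref{eq:sum}, we obtain $E_3\le CE_1+o(1)\Sigma$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $g\le g_0$ with $C_1g\le\frac14$. We choose $R$ below, and then take $\eps\le g$ as in Proposition \ref{prop:wells}.

Since $\gamma\le1$, the function $f(t)=(1-t)^\gamma$ is concave. On $[0,g]$ it satisfies $1-g\le f\le1$ and $\gamma\le-f'\le2\gamma$. Complete the family $(e_i)$ of Lemma \ref{lem:matrix} to an orthonormal basis of the range of $\Gamma$. Jensen's inequality gives
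\[
\sum_{j\le N_g}|\lambda_j|^\gamma=\Tr\big(\Gamma f(A)\Gamma\big)\le\sum_{i\in\cG}f(\langle e_i,Ae_i\rangle)+N_g-|\cG| .
\]
We bound each term of the sum by the tangent to $f$ at $d_i$. Lemma \ref{lem:matrix}, the lower bound \eqref{eq:gain} and Lemma \ref{lem:rem} then yield
\[
\sum_{i\in\cG}f(\langle e_i,Ae_i\rangle)\le\sum_{i\in\cG}\kappa_i^{2\gamma}-cP+o(1)(P+\Sigma)\le\sum_{i\in\cG}\kappa_i^{2\gamma}+\frac\Sigma4,
\]
provided $R$ is large in terms of $\gamma$ and $d$. We fix such an $R$, so large that also $\kappa_i^{2\gamma}\ge1-g$ for all $i\le k$.

For $N<j\le N_g$ we have $|\lambda_j|^\gamma\ge1-g$. Subtracting these terms, we find
\[
\sum_{j\le N}|\lambda_j|^\gamma\le\sum_{i\in\cG}\kappa_i^{2\gamma}+\frac\Sigma4+(1-g)(N-|\cG|)+g(N_g-|\cG|).
\]
The last term is at most $\Sigma/4$ by Lemma \ref{lem:count}. Since $N\le k$, the term before it is at most the sum of $\kappa_i^{2\gamma}$ over the bad indices $i\le k$. By \eqref{eq:cost},
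\[
\sum_{j\le N}|\lambda_j|^\gamma\le\sum_{i=1}^k\kappa_i^{2\gamma}+\frac\Sigma2=\cC(V)-\frac\Sigma2 .
\]
This proves \eqref{eq:main}.

If $\Sigma=0$, then all indices are good and $V_1=U_1>0$ almost everywhere. This is impossible, because $k\ge N\ge2$ and $V_1$ vanishes on $\Omega_2$. The inequality is therefore strict.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:per}]
Let $\Lambda$ be a large cube, and let $\lambda_j^\Lambda$ be the Dirichlet eigenvalues of $H$ on $\Lambda$. Then $E_0\le\lambda_1(V\one_\Lambda)$ and $\lambda_j(V\one_\Lambda)\le\lambda_j^\Lambda$. Hence $\lambda_j^\Lambda<(1-\eps)E_0$ implies $\lambda_j(V\one_\Lambda)\le(1-\eps)\lambda_1(V\one_\Lambda)$. Theorem \ref{thm:main}, applied to $V\one_\Lambda$, gives
\[
\frac1{|\Lambda|}\sum_{\lambda_j^\Lambda<(1-\eps)E_0}|\lambda_j^\Lambda|^\gamma\le\frac{L^{(1)}_{\gamma,d}}{|\Lambda|}\int_\Lambda V^p\,dx .
\]
As $\Lambda$ grows, the measures $|\Lambda|^{-1}\sum_j\delta_{\lambda_j^\Lambda}$ converge vaguely to $\nu$. The claim follows because $|E|^\gamma\one_{\{E<(1-\eps)E_0\}}$ is nonnegative and lower semicontinuous.
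\end{proof}

\end{document}
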